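\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\mh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\rH}{\mathrm H}
\newcommand{\vh}{{\vec h}}
\newcommand{\s}{\mathbf s}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Upper functions for $L_p$-norms of Gaussian random fields\\ without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\xi_\vh$ be white noise smoothed by a kernel whose anisotropic bandwidth $\vh$ varies from point to point. Lepski constructed non-random upper functions for $\|\xi_\vh\|_p$, $1\le p<\infty$, which are valid simultaneously over large classes of bandwidths. His main theorem, an upper function with no logarithmic factor, was proved by chaining in Sobolev--Slobodetskii balls. We give a short proof from the H\"older and Young inequalities and one application of Gaussian isoperimetry. The kernel need only belong to $L_1\cap L_2$, the original restriction on the parameters is removed, and the constants are explicit. We also obtain his two other constructions without entropy.
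\end{abstract}

\section{Introduction}

Let $W$ be white noise on $\bR^d$, $d\ge1$, whose intensity is the Lebesgue measure $\nu$. Fix $b>0$ and put $D=(-b,b)^d$ and $B=1\vee(2b)^d$. Norms $\|\cdot\|_p$ of random fields and of bandwidths are taken over $D$, and norms of functions defined on $\bR^d$ are taken over $\bR^d$. Vectors are divided coordinate by coordinate. We write $\bN=\{0,1,\dots\}$, $\bN^*=\bN\setminus\{0\}$ and $\gamma_n=\bE|N|^n$, where $N$ is a standard normal variable.

\paragraph{Collection of random variables.}
Fix $0<\mh\le e^{-2}$ and set $\mh_j=e^{-j}\mh$, $j\in\bN$. A \emph{bandwidth} is a measurable map $\vh=(h_1,\dots,h_d)$ from $D$ to $\{\mh_j:j\in\bN\}^d$. The set of all bandwidths is denoted by $\mathfrak S_d(\mh)$. Given a kernel $K:\bR^d\to\bR$, define
\[
V_\vh(x)=\prod_{i=1}^dh_i(x),\qquad
\xi_\vh(x)=V_\vh^{-1}(x)\int K\Big(\frac{t-x}{\vh(x)}\Big)W(dt),\qquad x\in D.
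\]
We always work with jointly measurable versions of these fields.

\paragraph{Objectives.}
For $p,q\in[1,\infty)$ and a countable set $\rH\subset\mathfrak S_d(\mh)$, an \emph{upper function} is a non-random $\Psi$ for which
\[
\bE\Big\{\sup_{\vh\in\rH}\big[\|\xi_\vh\|_p-\Psi(\vh)\big]_+\Big\}^q
\]
is small. A bandwidth with $\Psi(\vh)=\infty$ contributes zero.

For constant bandwidths, bounds of this kind were obtained in \cite{GL11} for empirical processes and in \cite{L12} for Wiener integrals. Varying bandwidths were treated by Lepski \cite{L}, who gave three constructions. The main one, Theorem 2 of \cite{L}, has no logarithmic factor. It underlies the rate-adaptive estimators over anisotropic Nikolskii classes in \cite{L15}. We are not aware of another proof of it.

The proof in \cite{L} cuts the level sets of $\vh$ into one-dimensional sections and embeds a class of test functions in Sobolev--Slobodetskii balls. It then uses the entropy theorem of Birman and Solomyak \cite{BS} and evaluates Dudley's integral with two different smoothness indices. Finally, it treats large and small scales separately.

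Our aim is to show that these steps can be omitted. On each level set $\Lambda$ of the bandwidth, $\xi_\vh$ is a multiple of a stationary field $\eta$, and
\[
\|\eta1_\Lambda\|_r\le\nu(\Lambda)^{1/r-1/m}\|\eta\|_m,\qquad r\le m.
\]
The random factor on the right does not depend on $\Lambda$, and Fubini's theorem gives its $m$-th moment exactly. So one bound holds for all sets $\Lambda$ at once with probability $1/2$. Isoperimetry controls the amount by which this bound can fail, and these amounts are summable over all scales.

Several ingredients are taken from \cite{L}: the decomposition into level sets, the reduction to $\|V_\vh^{1/2}\xi_\vh\|_r$, the variance bounds through the Young and maximal inequalities, and thresholds exponential in $r$. A dual form of the H\"older inequality above also occurs there, as a step towards the entropy bound. Upgrading a bound that holds with probability $1/2$ is a classical use of isoperimetry; see \cite{LT}, and \cite{BLT} for a similar use in statistics.

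\paragraph{Assumptions imposed on the kernel.}

\begin{assumption}
$K\in L_1(\bR^d)\cap L_2(\bR^d)$.
\end{assumption}

\begin{assumption}
$K$ is measurable, bounded, and vanishes outside $[-a,a]^d$ for some $a>0$.
\end{assumption}

\noindent Each of the three kernel assumptions of \cite{L} implies both of these.

\paragraph{Organization of the paper.}
Section 2 states three theorems, numbered as in \cite{L}; the main one is Theorem 2. They are proved in Section 3. The Appendix contains the proof of our one auxiliary lemma and a comparison of constants. No result of \cite{L} is used in the proofs. Formulas from \cite{L} are quoted from its arXiv version.

\section{Main results}

\subsection{Anisotropic case. Arbitrary bandwidths}

For $0<\e\le e^{-2}$ put
\[
\psi_\e(\vh)=C_1\Big\|V_\vh^{-1/2}\sqrt{|\ln(\e V_\vh)|}\Big\|_p,\qquad C_1=\|K\|_2\sqrt{2(p\vee q)}.
\]

\begin{theorem}
Let $p,q\ge1$, let Assumption 1 hold, and let $\rH\subset\mathfrak S_d(\mh)$ be countable. Then
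\[
\bE\Big\{\sup_{\vh\in\rH}\big[\|\xi_\vh\|_p-\psi_\e(\vh)\big]_+\Big\}^q\le(C_3\e)^q,
\qquad C_3=(2b)^{d/p}\|K\|_2\sqrt{p\vee q}.
\]
\end{theorem}

\subsection{Anisotropic case. Functional classes of bandwidths}

For $\s\in\bN^d$ let $\vec\mh_\s=(\mh_{s_1},\dots,\mh_{s_d})$ and $\Lambda_\s[\vh]=\{x\in D:\vh(x)=\vec\mh_\s\}$. Let $\bN_p^*$ be the set of integers $r>p$; all of them are at least $2$. For $\tau\in(0,1)$ and $\cL,\cA>0$, the class $\mathbb H_d(\tau,\cL,\cA)$ consists of the bandwidths such that
\[
\sum_{\s\in\bN^d}\nu^\tau\big(\Lambda_\s[\vh]\big)\le\cL
\qquad\text{and}\qquad
\big\|V_\vh^{-1/2}\big\|_{\frac{rp}{r-p}}\le\cA\ \text{ for some }r\in\bN_p^*.
\]
The least such $r$ is denoted by $r_\cA(\vh)$. For real $r,m\ge2$ put
\[
\kappa_r=\|K\|_{\frac{2r}{r+2}},\qquad
\sigma_r=2^{d/r}\kappa_r,\qquad
t_r=\sigma_re^{1+r/2}\sqrt{2q},\qquad
\rho_m=\|K\|_2\big[2(2b)^d\gamma_m\big]^{1/m}.
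\]
Note that $\kappa_r\le\|K\|_1\vee\|K\|_2$. The upper function is
\[
\psi(\vh)=\inf_{r\in\bN_p^*,\ r\ge r_\cA(\vh)}C_2(r,\tau,\cL)\,\big\|V_\vh^{-1/2}\big\|_{\frac{rp}{r-p}},
\qquad
C_2(r,\tau,\cL)=\cL^{1/r}\rho_{r/(1-\tau)}+t_r.
\]

\begin{theorem}
Let $p,q\ge1$, $\tau\in(0,1)$, $\cL,\cA>0$ and $0<\mh\le e^{-2}$. Let Assumption 1 hold, and let $\rH\subset\mathbb H_d(\tau,\cL,\cA)$ be countable. Then
\[
\bE\Big\{\sup_{\vh\in\rH}\big[\|\xi_\vh\|_p-\psi(\vh)\big]_+\Big\}^q
\le\Big[C_4\,\cA\,e^{-e^{2\sqrt{2d|\ln\mh|}}}\Big]^q,
\]
where $C_4=B\sqrt{q/2}\,\big(\sum_{r\in\bN_p^*}\sigma_r^qe^{-qe^r}\big)^{1/q}$ depends only on $K,p,q,b,d$.
\end{theorem}

We add two comments.

$\mathbf{1^0.}$ Theorem 2 of \cite{L} has the same class of bandwidths, the same form of upper function and the same remainder. It assumes in addition that $K$ is a product of compactly supported Lipschitz functions and that
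\[
d\ln\ln\cA\le2\sqrt{2(1-\tau)|\ln\mh|}-d\ln4 .
\]
Neither condition is needed here.

$\mathbf{2^0.}$ As in \cite{L}, the constant $C_2$ does not depend on $\mh$, $\cA$ or $\rH$, and $C_4$ is also independent of $\tau$ and $\cL$. A theorem of Kwapie\'n allows one to drop the leading factor $2$ inside the bracket defining $\rho_m$. After this, neither $C_2$ nor $C_4$ exceeds the value that the argument of \cite{L} yields. Section 4.2 gives the details and points out some misprints in the original formulas.

\subsection{Isotropic case}

Suppose now that $\vh=(h,\dots,h)$, and put
\[
\psi^*(\vh)=\inf_{r\in\bN^*}C_2^*(r)\,\big\|h^{-d/2}\big\|_{p+\frac1r}.
\]
The constants $C_2^*(r)$ and $C_5$ are given in Section 3.3.1. They do not depend on $\mh$ or $\rH$.

\begin{theorem}
Let $p\in[1,2]$, $q\ge1$, let Assumption 2 hold, and let $\rH\subset\mathfrak S_d(\mh)$ be a countable set of isotropic bandwidths. Then
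\[
\bE\Big\{\sup_{\vh\in\rH}\big[\|\xi_\vh\|_p-\psi^*(\vh)\big]_+\Big\}^q\le\big(C_5e^{-\mh^{-d}}\big)^q.
\]
\end{theorem}

Theorems 1 and 3 have the form of their counterparts in \cite{L}, but require no smoothness of $K$. Their constants are different, and we do not compare them with the original ones.

\section{Proof of Theorems 1--3}

We first fix notation and recall two standard facts. For $\s\in\bN^d$ put
\[
V_\s=\prod_{i=1}^d\mh_{s_i},\qquad
k_\s(t)=V_\s^{-1/2}K\big(t/\vec\mh_\s\big),\qquad
\eta_\s(x)=\int k_\s(t-x)\,W(dt).
\]
The map $x\mapsto k_\s(\cdot-x)$ is continuous in $L_2$, so $\eta_\s$ has a jointly measurable version. Each $\eta_\s(x)$ has the law of $\|K\|_2N$. Since $\rH$ is countable, we may assume that
\[
\xi_\vh=V_\s^{-1/2}\eta_\s\quad\text{on }\Lambda_\s[\vh],\qquad \vh\in\rH,\ \s\in\bN^d. \tag{3.1}
\]

$\mathbf{1^0.}$ The first fact is the Gaussian isoperimetric inequality of Borell \cite{B} and Sudakov and Tsirelson \cite{ST}.

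\begin{lemma}
Let $(Z_t)$ be a countable, centered, jointly Gaussian family with $\bE Z_t^2\le\sigma^2$. Let $c_t\in\bR$ and $S=\sup_t(Z_t-c_t)$. If $\bP\{S\le0\}\ge1/2$, then $\bP\{S>\sigma z\}\le\bP\{N>z\}$ for all $z\ge0$.
\end{lemma}

For a finite family, $S$ is a $\sigma$-Lipschitz function of a standard Gaussian vector, and this is the usual statement \cite[Section 1.1]{LT}. The countable case follows by a monotone limit. We shall also use
\[
\gamma_n\le n^{n/2},\qquad \bE(|N|-z)_+^n\le\gamma_ne^{-z^2/2},\qquad n\ge1,\ z\ge0. \tag{3.2}
\]
The first bound follows from $\gamma_n=(n-1)\gamma_{n-2}$ and $\gamma_n\le1$ on $[0,2]$. The second follows from $(x+z)^2\ge x^2+z^2$ for $x\ge0$.

$\mathbf{2^0.}$ The second fact is duality. Let $1\le r<\infty$ and $1/r+1/r'=1$. By separability, there is a countable set $\Theta_r$ of bounded functions in the unit ball of $L_{r'}(D)$ such that
\[
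\|f\|_r=\sup_{\vartheta\in\Theta_r}\int_Df\vartheta\,d\nu,\qquad f\in L_r(D). \tag{3.3}
\]

\subsection{Proof of Theorem 1}

We use the truncation that is customary in pointwise bandwidth selection; see for instance \cite{GL14}. Put $n=p\vee q$, $z_\s=\sqrt{2n|\ln(\e V_\s)|}$ and $u_\s=(|\eta_\s|-\|K\|_2z_\s)_+$. By (3.1) and the triangle inequality,
\[
\|\xi_\vh\|_p\le\psi_\e(\vh)+\sum_\s V_\s^{-1/2}\|u_\s\|_p,\qquad\vh\in\rH.
\]
H\"older's inequality, Fubini's theorem and (3.2) give
\[
\big(\bE\|u_\s\|_p^n\big)^{1/n}\le(2b)^{d/p}\|K\|_2\sqrt n\,e^{-z_\s^2/(2n)}=C_3\e V_\s.
\]
Since $\sum_\s V_\s^{1/2}=\mh^{d/2}(1-e^{-1/2})^{-d}\le1$, Minkowski's inequality finishes the proof. \qed

\subsection{Proof of Theorem 2}

\subsubsection{Auxiliary lemma}

The following lemma is proved in Section 4.1.

\begin{lemma}
Let Assumption 1 hold and let $2\le r\le m<\infty$. There are random variables $\Delta_\s\ge0$, $\s\in\bN^d$, such that almost surely
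\[
\|\eta_\s1_\Lambda\|_r\le\rho_m\,\nu(\Lambda)^{1/r-1/m}+\Delta_\s
\qquad\text{for all $\s$ and all Borel }\Lambda\subset D, \tag{3.4}
\]
and such that $X=\big(\sum_\s\Delta_\s^r\big)^{1/r}$ satisfies
\[
(\bE X^n)^{1/n}\le\sigma_r\mh^{d/r}\sqrt n\qquad\text{for all real }n\ge r. \tag{3.5}
\]
\end{lemma}

\subsubsection{Proof of the theorem}

$1^0.$ For $r\in\bN_p^*$ apply Lemma 2 with $m=r/(1-\tau)$, so that $1/r-1/m=\tau/r$. Write $X_r$ for the resulting variable $X$. By (3.1), (3.4) and the triangle inequality in $\ell_r$, every $\vh\in\rH$ satisfies
\[
\big\|V_\vh^{1/2}\xi_\vh\big\|_r
=\Big(\sum_\s\big\|\eta_\s1_{\Lambda_\s[\vh]}\big\|_r^r\Big)^{1/r}
\le\rho_m\cL^{1/r}+X_r
=C_2(r,\tau,\cL)+X_r-t_r.
\]
For $r\ge r_\cA(\vh)$, H\"older's inequality gives
\[
\|\xi_\vh\|_p\le\big\|V_\vh^{1/2}\xi_\vh\big\|_r\,\big\|V_\vh^{-1/2}\big\|_{\frac{rp}{r-p}},
\qquad
\big\|V_\vh^{-1/2}\big\|_{\frac{rp}{r-p}}\le\nu(D)^{\frac1{r_\cA(\vh)}-\frac1r}\cA\le B\cA.
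\]
Therefore
\[
\sup_{\vh\in\rH}\big[\|\xi_\vh\|_p-\psi(\vh)\big]_+\le B\cA\sup_{r\in\bN_p^*}(X_r-t_r)_+. \tag{3.6}
\]

$2^0.$ Fix $r\in\bN_p^*$ and put $k=2e^r\mh^{-2d/r}$. Then $qk\ge r$, and (3.5) with $n=qk$ reads $\bE(X_r/t_r)^{qk}\le e^{-qk}$. Bernoulli's inequality gives $(y-1)_+\le y^k/k$ for $y\ge0$. Hence
\[
\bE(X_r-t_r)_+^q\le(t_r/k)^q\,e^{-qk}.
\]
Since $r\ge2$ and $k\ge2e^r$, we have $t_r/k\le\sigma_r\sqrt{q/2}$. By the arithmetic--geometric mean inequality,
\[
k\ge e^r+e^{r+2d|\ln\mh|/r}\ge e^r+e^{2\sqrt{2d|\ln\mh|}}.
\]
Raise (3.6) to the power $q$, bound the supremum over $r$ by the sum, and take expectations. This gives the theorem. \qed

\subsection{Proof of Theorem 3}

\subsubsection{Constants}

Let $M$ be the centered Hardy--Littlewood maximal operator over cubes. There is a constant $c_d$ such that $\|Mw\|_2\le c_d\|w\|_2$ for all $w\in L_2(\bR^d)$; see \cite{F}. Put $\sigma_*=(2a)^d\|K\|_\infty c_d\sqrt B$ and $C_5=2\sqrt q\,\sigma_*$. For $r\in\bN^*$ and $m=2p(pr+1)$, put
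\[
E_r=(8rB)^{1/p}\big(\rho_m+\sigma_m\sqrt m\big),\qquad
C_2^*(r)=E_r+\frac{\sigma_*\sqrt{2qr}}{1\wedge(2b)^d}.
\]

\subsubsection{Proof of the theorem}

Fix $r\in\bN^*$, let $m$ be as above, and write $R(h)=\|h^{-d/2}\|_{p+1/r}$. Only bandwidths with $R(h)<\infty$ matter for this $r$. Let $S_r$ be the supremum of $\|\xi_\vh\|_p-E_rR(h)$ over these $\vh\in\rH$.

$1^0.$ We show that $\bP\{S_r\le0\}\ge1/2$. Put $Y=\sup_\s\|\eta_\s\|_m$. Apply Lemma 2 with both exponents equal to $m$, and take $\Lambda=D$ and $n=m$. Markov's inequality gives
\[
\bP\{Y>\rho_m+\sigma_m\sqrt m\}\le\mh^d\le1/2.
\]
Set $\nu_j=\nu\{h=\mh_j\}$ and $y_j=\mh_j^{-d/2}/R(h)$. Then $\nu_j\le B\wedge y_j^{-(p+1/r)}$. Also $(p+\frac1r)(1-\frac pm)=p+\frac1{2r}$. By (3.1) and H\"older's inequality,
\[
\frac{\|\xi_\vh\|_p^p}{R(h)^p}\le Y^p\sum_jy_j^p\,\nu_j^{1-p/m}
\le BY^p\sum_j\min\big(y_j^p,\,y_j^{-1/(2r)}\big)\le8rBY^p.
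\]
The last step uses $y_{j+1}=e^{d/2}y_j$: the terms with $y_j\le1$ sum to at most $3$, and the others to at most $1+4r$. The claim follows.

$2^0.$ For $\vartheta\in\Theta_p$, the stochastic Fubini theorem gives $\int_D\xi_\vh\vartheta\,d\nu=\int Q\,dW$, where
\[
Q(t)=\int_Dh^{-d}(x)K\Big(\frac{t-x}{h(x)}\Big)\vartheta(x)\,dx.
\]
For every $w\in L_2(\bR^d)$, since $p\le2$,
\[
\Big|\int Qw\,d\nu\Big|\le(2a)^d\|K\|_\infty\int_D|\vartheta|\,Mw\,d\nu\le\sigma_*\|w\|_2.
\]
Thus $\|Q\|_2\le\sigma_*$. By (3.3), Lemma 1 applies to $S_r$ with $\sigma=\sigma_*$.

$3^0.$ Put $z_r=\sqrt{2qr\mh^{-d}}$. Since $R(h)\ge[1\wedge(2b)^d]\,\mh^{-d/2}$, we have $\|\xi_\vh\|_p-C_2^*(r)R(h)\le S_r-\sigma_*z_r$. By Lemma 1 and (3.2), the expectation in the theorem is at most
\[
\sum_{r\ge1}\bE(S_r-\sigma_*z_r)_+^q\le\sigma_*^q\gamma_q\sum_{r\ge1}e^{-qr\mh^{-d}}\le\big(C_5e^{-\mh^{-d}}\big)^q.
\]
\qed

\section{Appendix}

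\subsection{Proof of Lemma 2}

Put $\Delta_\s=(S_\s)_+$, where
\[
S_\s=\sup_\Lambda\Big[\|\eta_\s1_\Lambda\|_r-\rho_m\,\nu(\Lambda)^{1/r-1/m}\Big]
\]
and $\Lambda$ runs over a countable family of Borel subsets of $D$ that is dense for the distance $\nu(\Lambda\triangle\Lambda')$. When $r=m$ we read $0^0=1$. Almost surely $\eta_\s\in L_r(D)$, and then the bracket is continuous in $\Lambda$. This gives (3.4).

By Fubini's theorem, $\bE\|\eta_\s\|_m^m=(2b)^d\gamma_m\|K\|_2^m=\rho_m^m/2$. The H\"older and Markov inequalities therefore give
\[
\bP\{S_\s\le0\}\ge\bP\{\|\eta_\s\|_m\le\rho_m\}\ge1/2. \tag{4.1}
\]

By (3.3), $S_\s$ is a supremum of the kind considered in Lemma 1. By the stochastic Fubini theorem, its Gaussian variables are
\[
Z_{\Lambda,\vartheta}=\int_\Lambda\eta_\s\vartheta\,d\nu=\int\big[k_\s*(1_\Lambda\vartheta)\big]\,dW,\qquad\vartheta\in\Theta_r.
\]
Young's inequality bounds their standard deviations:
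\[
\|k_\s*(1_\Lambda\vartheta)\|_2\le\|k_\s\|_{\frac{2r}{r+2}}\,\|\vartheta\|_{r'}\le\kappa_rV_\s^{1/r}.
\]
Hence $(\bE\Delta_\s^n)^{1/n}\le\kappa_rV_\s^{1/r}\sqrt n$ by Lemma 1 and (3.2). For $n\ge r$, the triangle inequality in $L_{n/r}(\bP)$ yields
\[
(\bE X^n)^{r/n}\le\sum_\s(\bE\Delta_\s^n)^{r/n}\le\kappa_r^rn^{r/2}\sum_\s V_\s\le\kappa_r^rn^{r/2}(2\mh)^d.
\]
This is (3.5). \qed

\subsection{Comparison of constants}

Nothing above depends on this subsection. Let $K\ne0$ be a product kernel as in \cite{L}, and put $m=r/(1-\tau)$. In our notation, the constants of \cite[Section 3.2.2]{L} are
\begin{align*}
C_2^{\rm L}&=\big[1\vee(2b)^{d-1}\big]\Big[\cL^{\frac1r}+\cL^{\frac\tau r}\big(1-e^{-\frac{\tau p}4}\big)^{\frac{\tau-1}r}\Big]\Gamma
+e^r\sqrt{2(1+q)}\,(r\sqrt e)^d\kappa_r,\\
(C_4^{\rm L})^q&=\gamma_{q+1}\sqrt{\pi/2}\;B^q\sum_{r\in\bN_p^*}e^{-e^r}\big[(r\sqrt e)^d\kappa_r\big]^{q/2}.
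\end{align*}
Here $\Gamma$ stands for the quantity $\widetilde C_\mu+\widehat C_\mu$ of \cite{L}. It involves entropy constants for which no numerical value is given.

The printed formulas contain some slips. A standard deviation replaces a variance in the Gaussian tails; this affects $\widehat C_\mu$, and the exponent $q/2$ in $C_4^{\rm L}$ should be $q$. In $C_\mu$, the factors $|1-(2\omega_i)^{-1}|$ come from integrating $\delta^{-1/(2\omega_i)}$ and belong in the denominator. For this reason we do not assert the inequality with the numbers exactly as printed. The following comparisons hold.

$1^0.$ We have $C_4\le C_4^{\rm L}$ once the exponent is corrected. This holds term by term, because $\sqrt{e/2}\;2^{d/r}\le(r\sqrt e)^d$ and
\[
\gamma_{q+1}\sqrt{\pi/2}=\int_0^\infty x^{q+1}e^{-x^2/2}\,dx\ge q^{q/2}\int_{\sqrt q}^\infty xe^{-x^2/2}\,dx=(q/e)^{q/2}.
\]

$2^0.$ Since $r\ge2$, the number $t_r$ is at most the second term of $C_2^{\rm L}$.

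$3^0.$ The integral defining $\widehat C_\mu$, whether corrected or not, gives $\Gamma\ge c\,\gamma_m^{1/m}$ with $c>0$ depending only on $K$ and $d$. Hence $C_2\le c'C_2^{\rm L}$, where $c'$ depends only on $K,b,d$ and not on $r,\tau,\cL,p,q$.

$4^0.$ No factor is lost against the value that the original argument justifies. That argument bounds by $\Gamma^m$ the $m$-th moment of a supremum of the integrals $\int_{-b}^b\eta_\s(x)\ell(x_1)\,dx_1$. Its variance and entropy estimates use only that the test functions $\ell$ lie in the unit ball of $L_\mu(-b,b)$, where $1/\mu+1/m=1$. The supremum over this whole ball is the $L_m$-norm of $\eta_\s$ on a segment, and its $m$-th moment equals $2b\gamma_m\|K\|_2^m$. So any $\Gamma$ justified by these estimates is at least $(2b\gamma_m)^{1/m}\|K\|_2$. The first term of $C_2^{\rm L}$ is then at least $\cL^{1/r}\rho_m^0$, where
\[
\rho_m^0=\|K\|_2\big[(2b)^d\gamma_m\big]^{1/m}=2^{-1/m}\rho_m.
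\]

On the other hand, Theorem 2 remains true with $\rho_m^0$ in place of $\rho_m$. The value of $\rho_m$ is used only in (4.1). By Kwapie\'n's theorem \cite{K}, the median of a norm of a Gaussian vector does not exceed its mean. Since $\bE\|\eta_\s\|_m\le\rho_m^0$, inequality (4.1) holds for $\rho_m^0$ as well.

\end{document}
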